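# Gradient Flows in the Untruncated Local Potential Approximation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the Wegner–Houghton equation in the local potential approximation is a gradient flow without any truncation of the potential, for any number $N$ of scalar fields and any $d>2$. The positive-definite metric and the $c$-function are given in closed form. The $c$-function is additive, does not depend on the vacuum energy, and decreases along every non-stationary flow of potentials bounded below. The construction covers a one-parameter family of cutoffs joining the sharp cutoff to the optimized one. For $N=1$ we obtain a gradient flow for every cutoff. For several fields the family is exhaustive: any other cutoff admits no ultralocal gradient representation once $N\ge2$, and, in $d=3$ with $N$ large enough, none that is regular at the Gaussian fixed point.

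## 1. Introduction

The exact renormalization group equations [1–4] become partial differential equations when the action is restricted to a canonical kinetic term and a potential [5]. This local potential approximation (LPA) keeps infinitely many couplings and does not assume that any of them is small. It is therefore a natural setting in which to ask, beyond perturbation theory, whether renormalization group flows are gradient.

Haagensen, Kubyshin, Latorre and Moreno [6] raised this question for the Wegner–Houghton equation. They found a $c$-function and a metric for one field, with the potential truncated to its mass and quartic terms. For the LPA of the Polchinski equation, Zumbach [7] found an untruncated gradient representation, from which Generowicz, Harvey-Fros and Morris [8] built a $c$-function for any $N$. A Legendre transformation [9] carries that result over to the optimized cutoff [10]. To our knowledge no other cutoff has been treated, including the sharp cutoff for which the question was posed.

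In this Letter we remove the truncation of [6] and determine how the answer depends on the cutoff. The basic idea is to write the Wegner–Houghton beta function as the logarithm of the ratio of two densities on field space, each of which is the variation of a simple functional. This gives real critical exponents (Sec. 3) and an explicit $c$-function (Sec. 4), for a whole family of cutoffs. We then construct a gradient flow for one field and any cutoff (Sec. 5), and show that for several fields the family cannot be enlarged (Sec. 6).

## 2. Projected Flow Equations

Let $x\in\mathbb R^N$ be the constant mode of the field and $H=(\partial_i\partial_jV)$ the Hessian of the potential. No symmetry of $V$ is assumed. With $t$ increasing towards the infrared, the LPA reads

$$\dot V=\beta[V]\equiv{\rm tr}\,F(H)+dV-a\,x\cdot\nabla V,\qquad a=\frac{d-2}{2}>0 .\tag{2.1}$$

We also write $b=d-a$. The Wegner–Houghton equation of [5,6] has $F(w)=\ln(1+w)$, after a rescaling of $x$ and $V$.

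A regulator $R_k(q)$ with $\partial_kR_k\geq0$ in the equation of [4] gives

$$F'(w)=\int\frac{d\sigma(P)}{(P+w)^2},\tag{2.2}$$

where the positive measure $\sigma$ is the image of $\frac12k\partial_kR_k\,d^dq/(2\pi)^d$ under $P=q^2+R_k$, in units of $k$. We assume that $P$ has a positive lower bound. Rescaling $x$ and $V$ and shifting $V$, we arrange that $F(0)=0$, $F'(0)=1$, and that the support of $\sigma$ begins at $P=1$. The flow is then defined for $1+H>0$.

By a *cutoff* we mean such an $F$ with $\sigma$ finite, or the sharp cutoff, for which $d\sigma=dP$ on $[1,\infty)$. It is convenient to put

$$p(w)=1/F'(w).$$

A special role is played by the *logarithmic family*

$$p(w)=(1+w)(1+sw),\qquad F(w)=\frac1{1-s}\ln\frac{1+w}{1+sw},\qquad 0\le s\le1 .\tag{2.3}$$

Here $s=0$ is the sharp cutoff, and $s=1$, where $F=w/(1+w)$, is the optimized one. The intermediate values come from the regulators

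$$q^2+R_k=\max\Big\{q^2,\ \big[k^d+(1-s^{d/2})|q|^d\big]^{2/d}\Big\}.$$

Indeed, where $R_k\neq0$ one has $k\partial_kR_k=2P^{1-d/2}$ and $d^dq\propto P^{d/2-1}dP$, so that $\sigma$ is uniform on $[1,1/s]$.

These are the only cutoffs for which $p$ is a polynomial of degree at most two. By (2.2), $F'$ is analytic off $(-\infty,-1]$, and its Taylor series at $0$ has radius one. The zeros of a polynomial $p$ therefore lie in $(-\infty,-1]$ and include $-1$, which gives (2.3).

We call $V$ *admissible* if it is smooth, bounded below, and $1+H>0$. An admissible flow is a smooth solution of (2.1) with these properties, the lower bound being uniform on bounded intervals of $t$. The existence of solutions is not our subject here.

## 3. Fixed Points and Critical Exponents

In this section and the next, $F$ is given by (2.3) with $0\le s<1$. For admissible $V$ and $0<r\le1$ define

$$V_r(y)=\min_x\Big[V(x)+\frac{|x-y|^2}{2r}\Big],\qquad T_r(x)=x+r\nabla V(x),\tag{3.1}$$

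and set $V_0=V$, $T_0(x)=x$. The map $T_r$ is the gradient of $\frac12|x|^2+rV$, which has a positive Hessian and grows faster than linearly. It is thus a diffeomorphism of $\mathbb R^N$, and the minimum in (3.1) is attained where $y=T_r(x)$. Stationarity at the minimum gives

$$V_r(T_rx)=V(x)+\frac r2|\nabla V(x)|^2,\qquad(\delta V_r)(T_rx)=\delta V(x),\tag{3.2}$$

where $\delta V_r$ is the variation at fixed $y$.

Let $\langle\cdot\rangle$ be the average with the Gaussian density $\gamma(y)=(a/2\pi)^{N/2}e^{-a|y|^2/2}$. Put

$$\alpha=a-sb,\qquad\kappa=b-sa>0,\qquad Z_+=\langle e^{\alpha V_1}\rangle,\qquad Z_-=\langle e^{-\kappa V_s}\rangle .\tag{3.3}$$

Both averages are finite. To see this, suppose that $V\ge-K$ everywhere and $V\le K$ on the unit ball. Then

$$V_r\ge-K,\qquad V_1(y)\le K+\tfrac12(|y|-1)^2 .\tag{3.4}$$

Since $\alpha\le a$, both integrands are bounded by $Ce^{-a|y|}$, where $C$ depends on $V$ only through $K$.

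Changing variables to $x$, we have $Z_+=\int\mu\,dx$ and $Z_-=\int\nu\,dx$, with

$$\begin{aligned}\mu&=\gamma(x+\nabla V)\,e^{\alpha(V+\frac12|\nabla V|^2)}\det(1+H),\\ \nu&=\gamma(x+s\nabla V)\,e^{-\kappa(V+\frac s2|\nabla V|^2)}\det(1+sH).\end{aligned}\tag{3.5}$$

The logarithm of their ratio is

$$\ln\frac\mu\nu=(1-s)\big[{\rm tr}\,F(H)-a\,x\cdot\nabla V\big]+(\alpha+\kappa)V+\tfrac12\big[\alpha+s\kappa-a(1-s^2)\big]|\nabla V|^2 .$$

The constants (3.3) satisfy $\alpha+\kappa=(1-s)d$ and $\alpha+s\kappa=a(1-s^2)$. We arrive at our central identity,

$$\beta[V]=\frac1{1-s}\ln\frac\mu\nu .\tag{3.6}$$

In particular, the fixed points are the solutions of the Monge–Ampère equation $\mu=\nu$.

This equation is variational. Let $e_\alpha(v)=(e^{\alpha v}-1)/\alpha$, with $e_0(v)=v$, and define

$$\mathcal A[V]=\frac{\langle e_{-\kappa}(V_s)\rangle-\langle e_\alpha(V_1)\rangle}{1-s}.\tag{3.7}$$

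In the variable $x$ this is the integral of a local function of $x$, $V$, $\nabla V$ and $H$. Take $\delta V=\phi$ with compact support. Changing $V$ by $\tau\phi$ changes $V_r$ by at most $|\tau|\sup|\phi|$, so we may differentiate under the averages. Eqs. (3.2) and (3.6) give

$$\delta\mathcal A=-\frac1{1-s}\int(\mu-\nu)\,\phi\,dx=-\int\Lambda(\mu,\nu)\,\beta\,\phi\,dx,\tag{3.8}$$

where

$$\Lambda(\mu,\nu)=\frac{\mu-\nu}{\ln\mu-\ln\nu}=\int_0^1\mu^\tau\nu^{1-\tau}d\tau>0$$

is the logarithmic mean.

The critical exponents are the eigenvalues of the linearized flow,

$$\mathcal L=A_{ij}\partial_i\partial_j-a\,x\cdot\nabla+d,\qquad A=F'(H).\tag{3.9}$$

At a fixed point, a second variation of (3.8) gives $-\int\nu\,\phi\,\mathcal L\psi\,dx$, which must be symmetric in $\phi$ and $\psi$. Hence

$$\mathcal L\phi=\nu^{-1}\partial_i(\nu A_{ij}\partial_j\phi)+d\phi .\tag{3.10}$$

It follows that *at an admissible fixed point with $1+H$ uniformly positive, all eigenvalues of $\mathcal L$ in $L^2(\nu)$ are real.* Indeed, let $\mathcal L\phi=\omega\phi$. Take functions $0\le\chi\le1$ of compact support, increasing to one, with $\sup|\nabla\chi|\to0$. Then

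$$(d-\omega)\int\nu\chi^2|\phi|^2=\int\nu\chi^2A(\nabla\phi^*,\nabla\phi)+2\int\nu\chi\phi^*A(\nabla\chi,\nabla\phi).$$

Since $A$ is bounded, the Cauchy–Schwarz inequality shows that the first term on the right stays bounded and the second tends to zero. Thus $d-\omega$ is real and non-negative.

## 4. c-Function

The functional $\mathcal A$ depends on the vacuum energy, which runs even when the physical couplings do not. We remove this dependence by normalizing the densities, $\hat\mu=\mu/Z_+$ and $\hat\nu=\nu/Z_-$. Define

$$\mathcal C[V]=-\frac1{1-s}\Big(\frac1\alpha\ln Z_++\frac1\kappa\ln Z_-\Big),\tag{4.1}$$

$$g(\phi,\psi)=\int\Lambda(\hat\mu,\hat\nu)\,(\phi-\bar\phi)(\psi-\bar\psi)\,dx .\tag{4.2}$$

A bar denotes the mean with the integrable weight $\Lambda(\hat\mu,\hat\nu)$. If $\alpha=0$, then $\alpha^{-1}\ln Z_+$ stands for $\langle V_1\rangle$. The metric $g$ is positive definite on potentials modulo constants. For the Wegner–Houghton equation, (4.1) reads

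$$\boxed{\ \mathcal C[V]=-\frac2{d-2}\ln\Big\langle e^{\frac{d-2}2V_1}\Big\rangle-\frac2{d+2}\ln\Big\langle e^{-\frac{d+2}2V}\Big\rangle\ }\tag{4.3}$$

For every $N$ and every $d>2$, the following properties hold on admissible potentials.

*i) The flow is gradient:*

$$\delta\mathcal C=-g(\delta V,\beta).\tag{4.4}$$

As in (3.8), for $\delta V$ of compact support we have $\delta\mathcal C=-(1-s)^{-1}\int(\hat\mu-\hat\nu)\,\delta V$. By (3.6),

$$\hat\mu-\hat\nu=(1-s)\,\Lambda(\hat\mu,\hat\nu)\Big[\beta-\frac{\ln(Z_+/Z_-)}{1-s}\Big].$$

The left side integrates to zero, so the constant in the bracket is $\bar\beta$. This proves (4.4).

*ii) Along every admissible flow,*

$$\mathcal C(t_1)-\mathcal C(t_2)=\int_{t_1}^{t_2}g(\beta,\beta)\,dt=\frac1{(1-s)^2}\int_{t_1}^{t_2}\!dt\int(\hat\mu-\hat\nu)\ln\frac{\hat\mu}{\hat\nu}\,dx\ \ge0 .\tag{4.5}$$

No condition on the growth of $V$ or its derivatives is needed. At fixed $y$, write the change of $e_\alpha(V_1)$ as the time integral of its derivative, and integrate against $\gamma$. In the variable $x$ the integrand is $\mu\beta$. For $e_{-\kappa}(V_s)$ it is $\nu\beta$. From (3.6) and $\ln u\le u-1$,

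$$(1-s)\,\mu\beta\ge-\nu,\qquad(1-s)\,\nu\beta\le\mu .$$

By (3.4), $\mu$ and $\nu$ are integrable over $\mathbb R^N\times[t_1,t_2]$. Each integrand thus has an integrable bound on one side, and Tonelli's theorem allows the integrations to be exchanged. The results are finite, again by (3.4). Therefore $\alpha^{-1}\ln Z_+$ and $\kappa^{-1}\ln Z_-$ are absolutely continuous in $t$, with derivatives $\int\hat\mu\beta$ and $-\int\hat\nu\beta$. This gives (4.5).

*iii) $\mathcal C$ vanishes at the Gaussian point, is invariant under $V\to V+{\rm const}$ and under $O(N)$, and is additive for decoupled sets of fields.* This is read off from (4.1), since $Z_\pm$ factorize for decoupled fields. Additivity holds along the whole flow, whereas in [8] it holds only at fixed points.

*iv) The flow is irreversible.* If (4.5) vanishes, then $\beta$ is independent of $x$ throughout the interval, so $V$ differs from a fixed point by a constant. No other trajectory can return to its starting point, even up to a rotation and a constant. In particular there are no limit cycles.

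*v) Compact trajectories accumulate only at fixed points.* Suppose that for $t\geq0$ the potentials $U(t)=V(\cdot,t)-V(0,t)$ lie in a set of admissible potentials which has a common lower bound and is compact in $C^2_{\rm loc}$. On this set $\mathcal C$ is continuous, by (3.4) and dominated convergence, and $g(\beta,\beta)$ is lower semicontinuous, by Fatou's lemma.

Moreover, $\dot U$ is bounded on compact sets of $x$. So $U(t)$ is uniformly continuous in $C^0_{\rm loc}$, and by compactness in $C^2_{\rm loc}$. A limit point with $g(\beta,\beta)>0$ would therefore make (4.5) diverge as $t_2\to\infty$, although $\mathcal C$ is bounded. Every limit point is thus a fixed point up to a constant.

At the endpoint $s=1$, Eq. (3.2) shows that $W=V_1$ obeys the Polchinski equation

$$\dot W=\Delta W-|\nabla W|^2+dW-a\,y\cdot\nabla W .$$

This is the case already known to be gradient [7–9].

## 5. One Field with a General Cutoff

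We now take $N=1$ and any cutoff. As in [6] we work with $f=V'$, and we write $w=f'$. Then

$$\dot f=\beta'=F'(w)\,(f''-Q),\qquad Q(x,f,w)=p(w)\,(axw-bf).\tag{5.1}$$

Zelenyak and Matano [11] construct Lyapunov functions for such equations on a bounded interval, by transporting a weight along the stationary solutions. Two difficulties arise here: the stationary solutions may end in singularities, and the field axis is infinite. We deal with them in turn.

Fix $0<\delta\le\frac12$. Call $V$ *tame* if $V''\ge-1+\delta$, if $xV'$ is bounded below, and if $V'$, $V''$, $V'''$ grow at most polynomially. For a family $V_\tau$ we require these bounds, and a polynomial bound on $\partial_\tau f$, locally uniformly in $\tau$.

If $F(w)$ stays finite as $w\to-1$, we modify it on $(-1,-1+\delta)$ so that it tends to $-\infty$, keeping it smooth with $F'>0$. This does not affect the flow of tame potentials. If no modification is needed, the construction is independent of $\delta$.

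The stationary solutions are the integral curves of $X=\partial_x+w\partial_f+Q\partial_w$. With $\Phi(w)=\int_0^wvF'(v)\,dv$ one finds

$$X\big[\tfrac b2f^2+\Phi(w)\big]=axw^2,\qquad X\big[F(w)+bxf\big]=d\,xw .\tag{5.2}$$

The function $\Phi\geq0$ diverges at $w=-1$. It also diverges at infinity, because $F'(w)\ge\sigma([1,2])/(2+w)^2$. By the first identity in (5.2), a curve followed *towards* $x=0$ keeps $(f,w)$ in a compact subset of $\mathbb R\times(-1,\infty)$. Every curve therefore reaches $x=0$, which removes the first difficulty.

Next, there is a constant $c_0>0$ with $p(w)\ge c_0(1+2w)$. For finite $\sigma$ this follows from $p(w)\ge(1+w)^2/\int d\sigma$. For the sharp cutoff, $c_0=\frac12$ will do. The modification of $F$ takes place where $1+2w\le0$ and is harmless. Define

$$I(x,f,w)=a\int_0^xz\,\big[p(w(z))-c_0(1+2w(z))\big]\,dz\ \ge0,$$

where $w(z)$ is taken along the curve through $(x,f,w)$. This is a smooth function. We choose the weight

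$$\rho=\exp\Big\{-I-\frac{ac_0}2x^2-\frac{2ac_0}d\big[F(w)+bxf\big]\Big\}.\tag{5.3}$$

The second identity in (5.2) gives $X\ln\rho=-axp$. Since $Q_w=axp+Qp'/p$, the function $J=\rho/p$ obeys

$$XJ+Q_wJ=0.\tag{5.4}$$

Now set

$$L(x,f,w)=\int_0^w(w-v)\,J(x,f,v)\,dv-b\int_0^f\zeta\,\rho(x,\zeta,0)\,d\zeta .\tag{5.5}$$

The expression $L_f-L_{xw}-wL_{fw}-JQ$ vanishes at $w=0$ by inspection, and its $w$-derivative vanishes by (5.4). It is therefore zero. The Euler–Lagrange expression of $L$ is then $J(Q-f'')=-\rho\beta'$, so for any family of potentials

$$\partial_\tau L=-\rho\,\beta'\,\partial_\tau f+\frac{d}{dx}\big(L_w\,\partial_\tau f\big).\tag{5.6}$$

It remains to control large $x$. For tame $V$, both $F(v)$ and $x\zeta$ are bounded below over the integration ranges in (5.5), and $F'(v)$ is bounded above. Since $I\ge0$,

$$\rho+|L_w|+|L|\le C\,(1+f^2+w^2)\,e^{-ac_0x^2/2}.$$

Hence $\int L\,dx$ converges, and integrating (5.6) over $x$ and $\tau$ leaves no boundary term at infinity. We conclude that *for one field and every cutoff, the flow of tame potentials is gradient:* Eq. (4.4) holds with

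$$\mathcal C=\int L(x,V',V'')\,dx,\qquad g(\phi,\psi)=\int\rho\,\phi'\psi'\,dx .\tag{5.7}$$

This metric is positive definite modulo constants, and $\dot{\mathcal C}=-\int\rho\dot f^2dx$ along tame flows.

## 6. Several Fields with a General Cutoff

The result of Sec. 5 might suggest that the cutoff never matters. We give two arguments showing that it does. The first applies to all $N\ge2$ and all $d$, but restricts the form of the metric. The second allows any regular metric.

Call a gradient representation *ultralocal* if $-\rho\beta$ is the Euler–Lagrange expression of some $L$, where $L$ and $\rho>0$ are smooth functions of $x$, $V$ and finitely many derivatives, defined for $1+H>0$. The metric is then $\int\rho\,\phi\psi$. Eq. (3.8) is of this type, and so is the representation of [7,8] when pulled back by $T_1$.

By the Helmholtz condition [12], the linearization of an Euler–Lagrange expression is formally symmetric. So $\rho\mathcal L$ must be symmetric at every local solution of $\beta=0$. This means $\partial_j(\rho A_{ij})=-a\rho x_i$, and it requires the one-form

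$$\theta_k=p(H)_{ki}\,(ax_i+\partial_jA_{ij})\tag{6.1}$$

to equal $-\partial_k\ln\rho$. In particular $\theta$ must be closed.

We test this on a solution depending only on $x_1$ and $x_2$. For $h>0$, the Cauchy–Kovalevskaya theorem gives an analytic solution near the origin with $H(0)={\rm diag}(h,0,\dots,0)$ and

$$V(x_1,0)=-F(h)/d+\tfrac12hx_1^2,\qquad\partial_2V(x_1,0)=\tfrac16x_1^3 .$$

By uniqueness it is even under $x\to-x$, so its third derivatives vanish at the origin. There $V_{1112}=1$, and $\partial_1\partial_2\beta=0$ gives $V_{1222}=-F'(h)$.

At a diagonal $H$ with eigenvalues $h_i$, the variation $\delta A_{ij}$ is $\delta H_{ij}$ times the divided difference of $F'$ at $h_i,h_j$. Writing $D=(F'(h)-1)/h$, we find at the origin

$$\partial_2\theta_1=p(h)\big[F''(h)-DF'(h)\big],\qquad\partial_1\theta_2=D-F''(0)F'(h).$$

These agree only if

$$p'(h)+p'(0)=\frac{2\,(p(h)-1)}h .\tag{6.2}$$

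The general solution is $p=1+p'(0)h+Ch^2$. Together with Secs. 2–4, this shows that *for $N\ge2$ an ultralocal gradient representation exists if and only if the cutoff belongs to the logarithmic family.*

To allow arbitrary metrics we specialize to $d=3$, where the sextic couplings are marginal. Write $F=\sum F_mw^m$ and $p=\sum p_mw^m$. At the Gaussian point, $\mathcal L_0=\Delta-\frac12x\cdot\nabla+3$ has eigenvalue $3-m/2$ on the Hermite polynomials of degree $m$. Let $\mathcal H$ be its kernel on polynomials, and $\Pi$ the orthogonal projection onto $\mathcal H$ in $L^2(\gamma)$.

The renormalized potential $V(\lambda)=\lambda+\sum_{m\ge2}V^{(m)}$ and the beta function $B(\lambda)=\sum_{m\ge2}B^{(m)}\in\mathcal H$ are the formal series in $\lambda\in\mathcal H$ fixed by

$$\beta[V(\lambda)]=\frac{\partial V}{\partial\lambda}\cdot B(\lambda),\qquad\Pi V^{(m)}=0 .$$

At order $m$ this equates $B^{(m)}-\mathcal L_0V^{(m)}$ to a known polynomial, and so determines both terms uniquely. In particular $B$ is $O(N)$-covariant, and

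$$B^{(m)}=F_m\,\Pi\,{\rm tr}\,(\partial\partial\lambda)^m+\big(\text{a polynomial in }F_2,\dots,F_{m-1}\big).\tag{6.3}$$

A $c$-function and a metric having Taylor expansions at the Gaussian point restrict to formal series $c(\lambda)$ and $G_\lambda$ with

$$\delta c=-G_\lambda(\delta\lambda,B),\qquad G_0(\lambda,\lambda)>0\quad(\lambda\neq0).\tag{6.4}$$

We call any solution of (6.4) a *regular* representation. We do not even require $G$ to be symmetric. Averaging over permutations of the fields, we may take $c$ and $G$ to be invariant under them.

We extract a necessary condition from (6.4) with the help of a graph. Let $\Gamma$ be a loopless multigraph with $n+1$ vertices, each of degree six. Call it *primitive* if every division of the vertices into two sets, each with at least two elements, cuts more than six edges. Assign a separate field $x_e$ to each of the $3(n+1)$ edges, and put

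$$O_v=\prod_{e\ni v}x_e\in\mathcal H,\qquad\lambda=\sum_v\lambda_vO_v .$$

For a set $S$ of vertices, let $B_S$ be the coefficient of $\prod_{u\in S}\lambda_u$ in $B$. The reflection $x_e\to-x_e$ reverses the couplings at the two ends of $e$. By covariance, $B_S$ is odd in $x_e$ for each edge leaving $S$. Since $B_S$ has degree at most six, it vanishes for $2\le|S|\le n-1$. It also vanishes for $|S|\le1$, because $B$ starts at second order. Finally, $B_{\Gamma\setminus v}=\xi_vO_v$ for some number $\xi_v$.

Now take $\delta\lambda=O_v$ in (6.4) and extract the coefficient of $\prod_{u\ne v}\lambda_u$. The left side is the coefficient of $\prod_u\lambda_u$ in $c$, and the right side is $-\xi_vG_0(O_v,O_v)$. By permutation invariance, $G_0(O_v,O_v)$ is the same positive number for all $v$. Therefore

$$\xi_v\ \text{ must be independent of }v.\tag{6.5}$$

This condition holds whenever $p$ is quadratic. For the family (2.3) with $s<1$, the density of $\mathcal A$ and the weight $\Lambda(\mu,\nu)$ expand in powers of $V$ and its derivatives, with coefficients equal to $\gamma(x)$ times polynomials. The local identity (3.8) can thus be integrated order by order on $V(\lambda)$. It yields (6.4) with $G_0(\phi,\psi)=\langle\phi\psi\rangle$. Rescaling $V$ extends this to $p=(1+\ell w)(1+\ell sw)$ with $\ell>0$, which covers an open set of pairs $(p_1,p_2)$. As $\xi_v$ is a polynomial in $p_1$ and $p_2$, condition (6.5) holds for all such pairs.

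Suppose now that $p$ is not quadratic. Let $n\geq4$ be the smallest integer with $p_{n-1}\ne0$, and denote by a tilde the quantities for $\tilde p=1+p_1w+p_2w^2$. Then $F_m=\tilde F_m$ for $m<n$, while $F_n-\tilde F_n=-p_{n-1}/n$.

Let $h_v$ be the number of Hamiltonian cycles of $\Gamma\setminus v$, counted as sets of edges. In ${\rm tr}\,(\partial\partial\lambda)^n$, each such cycle contributes to the coefficient of $\prod_{u\neq v}\lambda_u$ in $2n$ ways. Each contribution is $O_v\prod x_e^2$, the product running over the $2n-3$ unused edges of $\Gamma\setminus v$. The projection $\Pi$ replaces each $x_e^2$ by $\langle x_e^2\rangle=2$. So (6.3) gives

$$\xi_v=\tilde\xi_v-2^{2n-2}\,p_{n-1}\,h_v .\tag{6.6}$$

To contradict (6.5) it suffices to find, for each $n\ge4$, a primitive graph on which $h_v$ is not constant. Our graphs have only single and double edges, so at least eight edges leave any pair of vertices.

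*i)* For $n=4$, take a triangle $123$ of single edges, and join two further vertices $4$ and $5$ to each of $1,2,3$ by double edges. Every relevant division has a side with two vertices, so the graph is primitive. One counts $h_4=3\cdot2^2=12$ and $h_1=2^4=16$.

*ii)* For $n=5$, take as single edges the pentagon $12345$ and the triangle $013$, and as double edges the path $1\,4\,0\,2\,5\,3$. Any three vertices span at most five edges, so at least eight edges leave them, and the graph is primitive.

Cycles using a double edge come in even numbers, so the parity of $h_v$ is decided by the single edges. Without vertex $0$ these form a polygon with one chord, which has exactly one Hamiltonian cycle. Without vertex $1$, only one single edge remains at vertex $0$. Thus $h_0$ is odd and $h_1$ is even.

*iii)* To pass from $n\geq5$ to $n+1$, choose a double edge $0v$ and an edge $uu'$ of the polygon not containing $v$. Delete these three edges. Add a vertex $z$, joined doubly to $0$ and $v$ and singly to $u$ and $u'$. The polygon becomes one edge longer, and the parity argument is unchanged.

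Each deleted edge has been replaced by a path through $z$. A division of the new graph therefore cuts at least as many edges as the division it induces on the old one. This proves primitivity unless one side consists of $z$ and a single other vertex, and that side is a pair.

We have thus shown that *in $d=3$ a regular gradient representation exists for all $N$ if and only if the cutoff belongs to the logarithmic family. For any other cutoff none exists once $N\ge3(n+1)$.* When $p_3\ne0$, fifteen fields suffice. The excluded cutoffs include all those with a finite $\sigma$ of unbounded support, such as the exponential regulator.

Let us place these results among earlier ones. The gradient property was proposed by Wallace and Zia [13], and irreversibility in two dimensions is due to Zamolodchikov [14]. Gradient formulae have recently been derived to all orders of perturbation theory, under hypotheses on renormalization [15,16], and [15] includes sextic scalars near $d=3$. Those results concern formal series in the full theory, while Secs. 3–5 concern finite couplings within the LPA. The comparison singles out (2.3) as the only cutoffs for which the three-dimensional LPA keeps this property of the full theory for every $N$. An entropy for zero-dimensional flows was given in [17].

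Several of our tools have precedents in other subjects. Eq. (4.3) is modelled on the Ding functional of toric Kähler geometry, which decreases along the Kähler–Ricci flow [18]. Exponential averages of the transforms (3.1) appear in the theory of hypercontractivity [19]. The logarithmic mean is used as a metric in [20], and the operators ${\rm tr}\,F(H)$ of (2.3) occur in calibrated geometry [21]. Condition (6.5) is an LPA counterpart of the completion invariance of Feynman periods and of the Hepp bound [22].

Some questions remain open. We have not decided whether cutoffs outside (2.3) admit more general metrics for small $N\geq2$, for $d\ne3$, or within sectors of high symmetry. We also make no claim about finite Taylor truncations regarded as dynamical systems in their own right. The most interesting next step is to find out whether the identity (3.6) has an analogue once wavefunction renormalization is included.

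## References

[1] K. Wilson and J. Kogut, *Phys. Rep.* **12C** (1974) 75.

[2] F.J. Wegner and A. Houghton, *Phys. Rev.* **A8** (1973) 401.

[3] J. Polchinski, *Nucl. Phys.* **B231** (1984) 269.

[4] C. Wetterich, *Phys. Lett.* **B301** (1993) 90.

[5] J.F. Nicoll, T.S. Chang and H.E. Stanley, *Phys. Rev. Lett.* **33** (1974) 540; A. Hasenfratz and P. Hasenfratz, *Nucl. Phys.* **B270** (1986) 687.

[6] P.E. Haagensen, Yu. Kubyshin, J.I. Latorre and E. Moreno, *Phys. Lett.* **B323** (1994) 330, hep-th/9310032.

[7] G. Zumbach, *Nucl. Phys.* **B413** (1994) 754; *Phys. Lett.* **A190** (1994) 225.

[8] J. Generowicz, C. Harvey-Fros and T.R. Morris, hep-th/9705088.

[9] T.R. Morris, *JHEP* **07** (2005) 027.

[10] D.F. Litim, *Phys. Rev.* **D64** (2001) 105007.

[11] T.I. Zelenyak, *Differ. Uravn.* **4** (1968) 34; H. Matano, in *Nonlinear Diffusion Equations and Their Equilibrium States II* (1988) 139; see also P. Lappicy and B. Fiedler, arXiv:1802.09754.

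[12] P.J. Olver, *Applications of Lie Groups to Differential Equations*, Springer (1993), Ch. 5; for multipliers, I.M. Anderson and T. Duchamp, *J. Diff. Eq.* **51** (1984) 1.

[13] D.J. Wallace and R.K.P. Zia, *Ann. Phys.* **92** (1975) 142.

[14] A.B. Zamolodchikov, *JETP Lett.* **43** (1986) 730.

[15] M. Reehorst, arXiv:2611.28206; arXiv:2611.31050.

[16] L. Benfatto, W.H. Pannell and A. Stergiou, arXiv:2611.28205.

[17] A. Koenigstein, M.J. Steil, N. Wink, E. Grossi and J. Braun, arXiv:2108.10085.

[18] W.-Y. Ding, *Math. Ann.* **282** (1988) 463; R.J. Berman and B. Berndtsson, arXiv:1207.6128; S. Donaldson, arXiv:1503.05173.

[19] S.G. Bobkov, I. Gentil and M. Ledoux, *J. Math. Pures Appl.* **80** (2001) 669.

[20] J. Maas, *J. Funct. Anal.* **261** (2011) 2250; A. Mielke, *Nonlinearity* **24** (2011) 1329.

[21] M. Warren, *Trans. Amer. Math. Soc.* **362** (2010) 3947.

[22] O. Schnetz, arXiv:0801.2856; E. Panzer, arXiv:1908.09820. For related flow equations see M. Borinsky, arXiv:2508.14263, and D. Benedetti, arXiv:2612.06179.
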